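\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\SBim}{SBim}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\co}{\colon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ib}{\mathbf{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Mb}{\mathbf{M}}
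\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\sh}[1]{\langle #1\rangle}

\title[Singular braids and the Kauffman-states functor]{Singular braids, Soergel bimodules, and Ozsv{\'a}th--Szab{\'o}'s Kauffman-states functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manion defined a $DA$ bimodule over Ozsv{\'a}th--Szab{\'o}'s algebra $\B(2)$ for a singular crossing between two strands. We extend it to any number $n$ of strands, express it as the cone of a crossing change map, and prove that it gives an invariant of singular braids. The proofs rest on a description of $\B(n)$ by filtered modules, which yields an action of the full category of Soergel bimodules on $n$ strands. This action also gives maps for braid cobordisms and extends to singular Soergel bimodules.
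\end{abstract}

\maketitle

\section{Introduction}

Bordered Floer homology computes Heegaard Floer invariants by cutting a manifold into pieces and assigning bimodules to the pieces (see \cite{LOT}). Ozsv{\'a}th--Szab{\'o}'s version of this program for knots \cite{OSz}, the \emph{Kauffman-states functor}, assigns an algebra $\B(n)$ to $n$ downward-pointing strands. To positive and negative crossings of strands $i$ and $i+1$ it assigns $DA$ bimodules $\Pc^i$ and $\Nc^i$. The theory categorifies representations of quantum $\gl(1|1)$ \cite{ManionDecat}. Since the algebraic categorifications of quantum link invariants are built from singular crossings, one would like to have singular crossings in the Kauffman-states functor too.

Starting from a Heegaard diagram of Ozsv{\'a}th--Stipsicz--Szab{\'o} \cite{OSSz}, Manion \cite{Manion} defined a $DA$ bimodule $\X^{DA}$ for a singular crossing when $n=2$. It has nonzero operations $\delta^1_3$, $\delta^1_4$, and $\delta^1_5$, and his main theorem says that they satisfy the $DA$ relations. For general $n$ he defined $DD$ bimodules $\X_i^{DD}$, with $\X_1^{DD}\cong\X^{DA}\boxtimes\K$ when $n=2$; here $\K$ is the canonical $DD$ bimodule. The $\X_i^{DD}$ cannot be tensored with each other. Manion therefore asked for $DA$ bimodules $\X_i^{DA}$ on $n$ strands, and whether they give invariants of singular braids. Our first two results answer these questions. Unless we say otherwise, bimodules and homotopy equivalences are \emph{bigraded}, by the homological and single Alexander gradings.

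\begin{theorem}\label{thm:DA}
For all $1\le i<n$, the $DA$ bimodule $\X_i^{DA}$ over $(\B(n),\B(n))$ of Definition~\ref{def:XDA} has at most six generators for each right idempotent, has $\delta^1_j=0$ for $j\ge3$, and satisfies
\[
\X_i^{DA}\boxtimes\K\simeq\X_i^{DD}.
\]
For $n=2$ it is homotopy equivalent to $\X^{DA}$. For all $n$ it is homotopy equivalent to a $DA$ bimodule $X$ with the generators and Alexander multi-gradings of $\X_i^{DD}$, with $\delta^1_j=0$ for $j>5$, and with $X\boxtimes\K\cong\X_i^{DD}$.
\end{theorem}

Write $\sigma_i^{\pm1}$ and $\tau_i$ for the nonsingular and singular generators of the singular braid monoid.

\begin{theorem}\label{thm:Invariance}
The bimodule $\X_i^{DA}$ is homotopy equivalent to the mapping cone of a morphism from $\Nc^i$ to a grading shift of $\Pc^i$. If we assign $\Pc^i$, $\Nc^i$, and $\X_i^{DA}$ to $\sigma_i$, $\sigma_i^{-1}$, and $\tau_i$, then the homotopy type of the box tensor product associated to a word depends only on the singular braid that the word represents.
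\end{theorem}

Both theorems come from a structural result. Let $A=\F_2[U_1,\ldots,U_n]$, and let $\SBim_n$ be the category of Soergel bimodules over $A$, with generators $B_1,\ldots,B_{n-1}$.

\begin{theorem}\label{thm:Soergel}
For all $n$ there is a faithful monoidal functor $\Theta$ from $\SBim_n$ to graded $\B(n)$-bimodules. It sends the Rouquier complexes of $\sigma_i$ and $\sigma_i^{-1}$ to $DA$ bimodules homotopy equivalent to $\Pc^i$ and $\Nc^i$, and it sends a complex of the form $A\to B_i\to B_i\to A$ to $\X_i^{DA}$. Ozsv{\'a}th--Szab{\'o}'s bimodules for braids extend to a functor from the category of $n$-strand braid cobordisms to the homotopy category of $DA$ bimodules.
\end{theorem}

In Theorem~\ref{thm:Colored} we extend $\Theta$, over any field, to singular Soergel bimodules. This gives bimodules for trivalent vertices with arbitrary colors.

The construction of $\Theta$ does not require checking any relations between morphisms. We show that $\B(n)$ is the endomorphism algebra of some filtrations of $A$ by principal ideals, modulo maps that move a step of the filtration into the next one. Soergel bimodules then act by tensor product.

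Two earlier results are closest to Theorem~\ref{thm:Soergel}. Alishahi--Dowlin \cite{AD1,AD2} define a different singular-crossing bimodule for all $n$, and show over $\mathbb{Q}$ that $\Pc^i$ and $\Nc^i$ are cones of maps between it and the identity. Our $\Theta(B_i)$ plays the role of their bimodule, and our Proposition~\ref{prop:Crossings} is their theorem in our model, proved by the same cancellations. We return to their bimodule in Remark~\ref{rem:AD}. Manion \cite{ManionTrivalent} constructs actions of Soergel bimodules, braid cobordisms, and categorified quantum $\gl(2)$ for two strands, over an algebra derived equivalent to a truncation of $\B(2)$. He raises the problem of doing so for $n$ strands.

Other ingredients also have precedents. Soergel and Howe actions on deformed Webster algebras are constructed in \cite{KS,KLSY}; the summand $\B(n,n)$ is closely related to the algebra with one black strand in \cite{KS}. Sartori \cite{Sartori} categorifies $\gl(1|1)$ representations using subquotients of categories of Soergel modules in characteristic zero, and Lauda--Manion \cite{LM} identify his algebras with quotients of Ozsv{\'a}th--Szab{\'o}'s. The four-term complex in Theorem~\ref{thm:Soergel} appears in Hogancamp's work on categorified symmetrizers \cite{Hogancamp}. Cones of crossing change maps are used to define invariants of singular links in \cite{Audoux,SW,IY}, and our map is the analogue of Ito--Yoshida's map for Khovanov homology \cite{IY}.

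\subsection*{Further directions}

We treat braids with all strands pointing downward. Manion also asks about singular tangles with maxima and minima, and about the relationship between his bimodules and holomorphic curve counts. We do not settle these questions. The cone description in Theorem~\ref{thm:Invariance} suggests approaching them through the naturality of the crossing change map.

\subsection*{Organization}

Section~\ref{sec:Bordered} fixes algebraic conventions. In Section~\ref{sec:Algebras} we review Ozsv{\'a}th--Szab{\'o}'s algebras and describe them by filtered modules, and in Section~\ref{sec:Soergel} we construct $\Theta$. In Section~\ref{sec:GlobalDA} we define $\X_i^{DA}$ and prove Theorem~\ref{thm:DA}. In Section~\ref{sec:Relations} we prove Theorems~\ref{thm:Invariance} and~\ref{thm:Soergel}. Section~\ref{sec:Colored} treats colored strands.

\section{Bordered algebra}\label{sec:Bordered}

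We use the definitions and conventions of \cite[Section 2]{Manion}. Except in Section~\ref{sec:Colored}, the ground field is $\F=\F_2$. Differentials raise the homological degree by one, and paths in quivers are multiplied from left to right. We write $X\sh{d}$ for $X$ with its Alexander degrees raised by $d\in\frac12\Z$. Our $DD$ and $DA$ bimodules are finitely generated, and our $DA$ bimodules are strictly unital.

\subsection{\texorpdfstring{$DA$}{DA} bimodules from complexes}\label{sec:Strict}

The algebra $\B=\B(n)$ lies in homological degree zero. Its Alexander grading is nonnegative, with the idempotent ring $\I$ in degree zero. Thus a $DA$ bimodule over $(\B,\B)$ has $\delta^1_j=0$ for large $j$, and likewise for homogeneous morphisms. All box tensor products below are therefore defined.

Let $Q$ be a bounded complex of graded $\B$-bimodules that are finitely generated and projective as left modules. As a graded left module, $Q\cong\B\otimes_{\I}X$ for a finite-dimensional $\I$-bimodule $X$. The formulas
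\[
\delta^1_1(x)=dx,\qquad \delta^1_2(x\otimes a)=x\cdot a,\qquad \delta^1_j=0\quad(j\ge3)
\]
make $X$ a $DA$ bimodule, which we identify with $Q$. Tensor products over $\B$ become box tensor products, and chain maps and homotopies become $DA$ morphisms and homotopies.

\subsection{Simplifying \texorpdfstring{$DD$}{DD} bimodules}

We identify a $DD$ bimodule $X$ with the dg module that it generates over the tensor product of its two algebras. The differential of this module is $\delta(bx)=\partial(b)x+b\,\delta^1(x)$, and $DD$ morphisms are module maps. We use the following standard form of cancellation.

\begin{lemma}\label{lem:Cancel}
Suppose that $X=X'\oplus Y\oplus Z$, and that there is a bijection $y\mapsto z_y$ from the generators of $Y$ to those of $Z$ such that the $Z$-component of $\delta y$ is $z_y$. The quotient of $X$ by the relations $y=0$ and $\delta y=0$ is a $DD$ bimodule generated by $X'$, and the projection is a homotopy equivalence.
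\end{lemma}

\begin{proof}
Replacing each $z_y$ by $\delta y$ is a change of basis. The elements $y$ and $\delta y$ then span a dg submodule with a contraction $H$ and a retraction $\pi$ of graded modules. The map $\delta H\pi+H\pi\delta$ is a retraction of dg modules, so this submodule is a contractible summand.
\end{proof}

\section{Ozsv{\'a}th--Szab{\'o}'s algebras}\label{sec:Algebras}

\subsection{Definitions}

Number the strands $1,\ldots,n$ and the regions $0,\ldots,n$, so that strand $j$ separates regions $j-1$ and $j$. An \emph{I-state} is a set $\x$ of regions. For $0\le k\le n+1$, the algebra $\B(n,k)$ is given by a quiver whose vertices are the I-states of size $k$ (see \cite{OSz,MMW} and \cite[Section 3]{Manion}). There is an arrow $R_j$ replacing $j-1\in\x$ by $j\notin\x$, an arrow $L_j$ replacing $j\in\x$ by $j-1\notin\x$, and a loop $U_j$ at every vertex. The relations are:
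\begin{itemize}
\item the $U_j$ are central, and arrows whose indices differ by at least two commute;
\item $R_jL_j=U_j$ and $L_jR_j=U_j$, wherever these paths exist;
\item $R_jR_{j+1}=0$ and $L_{j+1}L_j=0$;
\item $U_j=0$ at $\x$ if $j-1,j\notin\x$.
\end{itemize}
We write $\Ib_{\x}$ for the idempotent at $\x$. A label such as $R_j$ also denotes the sum of all arrows with that label. Let $\B=\B(n)=\bigoplus_k\B(n,k)$, an algebra over $A=\F[U_1,\ldots,U_n]$. The Alexander degree of $R_j$ and $L_j$ is $\frac12$, and that of $U_j$ is $1$.

The dg algebra $\B^!$ is obtained by adjoining central elements $C_j$ with $C_j^2=0$ and $\partial C_j=U_j$. In $\B^!$, the (homological, Alexander) bidegrees are $(1,-\frac12)$ for $R_j$ and $L_j$, $(2,-1)$ for $U_j$, and $(1,-1)$ for $C_j$.

\subsection{Basis}

Put $m=n+1-k$. We record an I-state $\x$ by its \emph{holes} $h=(h_1<\cdots<h_m)$, the regions not in $\x$. For a set $G$ of strands let $U_G=\prod_{j\in G}U_j$, so that $U_{\varnothing}=1$. Given I-states $\x,\y$ with holes $h,h'$, put
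\[
G_a=\{j : \max(h_a,h'_a)<j\le\min(h_{a+1},h'_{a+1})\}\qquad(1\le a<m).
\]

\begin{proposition}[cf. Proposition 3.7 of \cite{OSz}]\label{prop:Basis}
As an $A$-module, $\Ib_{\x}\B\Ib_{\y}$ is isomorphic to $A/(U_{G_1},\ldots,U_{G_{m-1}})$.
\end{proposition}

\begin{proof}
We recall the cited result (see also \cite{MMW}) and translate it. List $\x$ and $\y$ in increasing order. If $|x_b-y_b|\ge2$ for some $b$, then $\Ib_{\x}\B\Ib_{\y}=0$. Otherwise it is $A$ modulo the monomials $U_G$ of the \emph{generating intervals} $G$. These are the sets $\{j+1,\ldots,j'\}$ such that $j<j'$ are consecutive elements of the complement of $\x\cap\y$, and such that $\x$ and $\y$ have equally many elements to the left of each strand in the set.

We have $h_{a+1}\le h'_a$ for some $a$ exactly when $\#\{a:h_a\le p\}\ge\#\{a:h'_a<p\}+2$ for some region $p$. Taking complements, this says $\#\{b:y_b<p\}>\#\{b:x_b\le p\}$, that is, $y_b<p<x_b$ for some $b$. The same holds with $\x$ and $\y$ exchanged. Thus some $G_a$ is empty exactly in the first case above.

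In the second case, note that the complement of $\x\cap\y$ consists of the $h_a$ and $h'_a$. A generating interval has the same number $a$ of holes of $\x$ and of $\y$ to its left, with $1\le a<m$, so it equals $G_a$. Conversely, each $G_a$ is a generating interval.
\end{proof}

\subsection{Filtered modules}\label{sec:Filtered}

\begin{definition}
A \emph{filtered module} is a graded $A$-module $M$ with graded submodules $M\supset M^1\supset\cdots\supset M^m$. A \emph{filtered map} $f\co M\to M'$ is a finite sum of homogeneous $A$-linear maps sending each $M^a$ into $(M')^a$. It is \emph{negligible} if $f=f_1+\cdots+f_{m-1}$ for filtered maps $f_a$ with $f_a(M^a)\subset(M')^{a+1}$.

Negligible maps form a two-sided ideal. Let $\Cc_m$ be the quotient of the category of filtered modules by this ideal.
\end{definition}

Let $p_j=U_1\cdots U_j$, with $p_0=1$. For a sequence $0\le h_1\le\cdots\le h_m\le n$, define
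\[
M_h=A\sh{-\tfrac12(h_1+\cdots+h_m)},\qquad M_h^a=p_{h_a}M_h.
\]
If $h_a=h_{a+1}$ for some $a$, then the identity of $M_h$ is negligible, so $M_h=0$ in $\Cc_m$. Otherwise $h$ lists the holes of an I-state $\x$, and we also write $M_{\x}$ for $M_h$. Let $\Mb=\bigoplus_{|\x|=k}M_{\x}$. We multiply endomorphisms of $\Mb$ from left to right, so that $ab=b\circ a$.

\begin{theorem}\label{thm:Model}
There is a graded isomorphism $\B(n,k)\cong\End_{\Cc_m}(\Mb)$. It sends an arrow from $\x$ to $\y$ labeled $R_j$, $L_j$, or $U_j$ to the map $M_{\x}\to M_{\y}$ that multiplies by $1$, $U_j$, or $U_j$ respectively.
\end{theorem}

\begin{proof}
Let $\x,\y$ have holes $h,h'$, and let $J$ be the union of the intervals $(h_a,h'_a]$, where $(u,v]=\{j:u<j\le v\}$ may be empty. Multiplication by $f\in A$ is a filtered map $M_h\to M_{h'}$ exactly when $p_{h'_a}$ divides $fp_{h_a}$ for all $a$, that is, when $U_J$ divides $f$. It sends $M_h^a$ into $M_{h'}^{a+1}$ exactly when $U_j$ divides $f$ for all $j\in(h_a,h'_{a+1}]$.

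We claim that $(h_a,h'_{a+1}]\setminus J=G_a$. An element $j$ of the left side avoids $(h_a,h'_a]$ and $(h_{a+1},h'_{a+1}]$, so $h'_a<j\le h_{a+1}$ and $j\in G_a$. Conversely, $j\in G_a$ satisfies $j>h'_b$ for $b\le a$ and $j\le h_b$ for $b>a$, so $j\notin J$. The claim gives
\begin{equation}\label{eq:Hom}
\Hom_{\Cc_m}(M_h,M_{h'})\cong A/(U_{G_1},\ldots,U_{G_{m-1}}),
\end{equation}
generated by multiplication by $U_J$.

The arrow $R_j$ moves a hole from $j$ to $j-1$, and $L_j$ moves it back. So the maps in the statement are filtered and have the correct degrees. The first two kinds of relations hold as identities of polynomials. The others follow from \eqref{eq:Hom}: some $G_a$ is empty for the endpoints of $R_jR_{j+1}$ or $L_{j+1}L_j$, and some $G_a$ is $\{j\}$ when $\x=\y$ has holes at $j-1$ and $j$. We get an $A$-algebra homomorphism.

If \eqref{eq:Hom} is nonzero, then the closed intervals between $h_a$ and $h'_a$ are pairwise disjoint. Moving each hole directly from $h_a$ to $h'_a$ then gives a path in the quiver, whose image is multiplication by $U_J$. Thus $\Ib_{\x}\B\Ib_{\y}\to\Hom_{\Cc_m}(M_{\x},M_{\y})$ is surjective. By Proposition~\ref{prop:Basis} it is a surjection between isomorphic Noetherian modules, so it is bijective.
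\end{proof}

\subsection{A canonical \texorpdfstring{$DD$}{DD} bimodule}

In $\B\otimes\B^!$ we write $R_j,L_j,U_j$ for elements of the first factor, and $r_j,l_j,u_j,c_j$ for the elements $R_j,L_j,U_j,C_j$ of the second. The $DD$ bimodule $\K$ has a generator for each pair of complementary I-states. Its differential has coefficient $\sum_j(R_jl_j+L_jr_j+U_jc_j)$.

Ozsv{\'a}th--Szab{\'o} prove that $\K$ is quasi-invertible \cite[Theorem 3.17]{OSz}. We use this Koszul duality in the following form. Let $\Omega$ be the reduced cobar algebra of $\B$. It is the tensor algebra over $\I$ on symbols $a^*$ dual to the non-idempotent monomials $a$ of $\B$, with differential dual to multiplication. The symbol $a^*$ has the idempotents of $a$, homological degree $1$, and Alexander degree opposite to that of $a$. The bimodule $\K$ defines a dg algebra map
\[
\phi\co\Omega\to\B^!,\qquad R_j^*\mapsto l_j,\quad L_j^*\mapsto r_j,\quad U_j^*\mapsto c_j,
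\]
which complements I-states and kills the other symbols. This is the map induced by $-\boxtimes\K$ on endomorphisms of the $\mathcal{A}_\infty$ module $\I$, so quasi-invertibility implies that $\phi$ is a quasi-isomorphism. The next lemma is a standard consequence; we give the proof because $\B$ is infinite-dimensional.

\begin{lemma}\label{lem:Koszul}\leavevmode
\begin{enumerate}
\item If $X,X'$ are $DA$ bimodules over $(\B,\B)$ with $X\boxtimes\K\simeq X'\boxtimes\K$, then $X\simeq X'$.
\item Every $DD$ bimodule $Y$ over $(\B,\B^!)$ is isomorphic to $X\boxtimes\K$ for a $DA$ bimodule $X$ with the same generators and degrees. If $Y$ has an Alexander multi-grading as in \cite{Manion}, then so does $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define the \emph{weight} of an element of $\Omega$ or $\B^!$ to be minus its Alexander degree. A $DA$ bimodule is the same as a $DD$ bimodule over $(\B,\Omega)$, if we allow sums with finitely many terms of each weight. Here a term $b\otimes y$ of $\delta^1_{j+1}(x\otimes a_1\otimes\cdots\otimes a_j)$ corresponds to a term $(b\otimes a_1^*\cdots a_j^*)y$ of $\delta x$. The same holds for morphisms, and $-\boxtimes\K$ is the dg functor that applies $\phi$. In $\B^!$ the weight is at most the homological degree, so homogeneous sums become finite there.

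Filter the morphism complexes by weight. These filtrations are complete. The associated graded differential is $D=\partial+[\delta_0,-]$, where $\delta_0$ is the weight-zero part of $\delta$. For fixed right idempotents, the associated graded map is the tensor product over $\F$ of $\phi$ with the identity of a complex, so it is a quasi-isomorphism. Hence $-\boxtimes\K$ is fully faithful on homotopy categories, which proves (1).

For (2), let $\delta'$ be the matrix of the differential of $Y$. We build a matrix $\delta$ over $\B\otimes\Omega$, starting with the weight-zero part of $\delta'$. Suppose that $\partial\delta+\delta^2$ and $\phi(\delta)+\delta'$ vanish in weights less than $q>0$, and let $\rho$ and $\rho'$ be their parts of weight $q$. The identity $(\partial+[\delta,-])(\partial\delta+\delta^2)=0$ gives $D\rho=0$, and the $DD$ relation for $\delta'$ gives $D\rho'=\phi(\rho)$. The cone of the associated graded map is acyclic, so there are homogeneous $\eta$ and $g$ of weight $q$ with
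\[
D\eta=\rho,\qquad \phi(\eta)+Dg=\rho'.
\]
Replace $\delta$ by $\delta+\eta$ and change the basis of $Y$ by $1+g$. This removes both errors in weight $q$. Since $g$ has homological degree zero, it is nilpotent, and it vanishes for large $q$. The limit defines $X$. All choices can be made homogeneous for the multi-grading.
\end{proof}

\section{The action of Soergel bimodules}\label{sec:Soergel}

Let $A^i\subset A$ consist of the polynomials symmetric in $U_i$ and $U_{i+1}$, and let
\[
B_i=A\otimes_{A^i}A\sh{-\tfrac12}.
\]
As a left module, $B_i$ is free on $e=1\otimes1$ and $w=1\otimes U_i$. Let $\SBim_n$ be the smallest full monoidal subcategory of graded $A$-bimodules that contains the $B_i$ and is closed under shifts, finite sums, and summands.

Every $Q$ in $\SBim_n$ is flat as a right module. So for a filtered module $M$, the submodules $Q\otimes_AM^a$ make $Q\otimes_AM$ a filtered module. If $f$ is negligible then so is $\id_Q\otimes f$. Thus $\SBim_n$ acts on $\Cc_m$. The next lemma shows that the action preserves the objects of Theorem~\ref{thm:Model}.

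\begin{lemma}\label{lem:Split}
Let $\x$ be an I-state with holes $h$. The decomposition $B_i\otimes_AM_h=Ae\oplus Aw$ is a decomposition of filtered modules.
\begin{enumerate}
\item If $i\in\x$, then $Ae\cong M_h\sh{-\frac12}$ and $Aw\cong M_h\sh{\frac12}$.
\item If $h_a=i$, then $Ae\cong M_{h^+}$ and $Aw\cong M_{h^-}$, where $h^{\pm}$ is $h$ with $h_a$ replaced by $i\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Step $b$ of the filtration is $B_ip_{h_b}$. If $h_b\ne i$, then $p_{h_b}\in A^i$, so this step is $p_{h_b}Ae\oplus p_{h_b}Aw$. Since $eU_i=w$, $wU_{i+1}=U_iU_{i+1}e$, and $\{e,eU_{i+1}\}$ is also a left basis of $B_i$, we have
\[
B_ip_i=p_{i-1}B_iU_i=p_{i-1}Aw\oplus p_{i+1}Ae.
\]
The elements $e$ and $w$ have degrees $-\frac12$ and $\frac12$, which gives the stated gradings.
\end{proof}

\begin{definition}
For $Q$ in $\SBim_n$, let $\Theta(Q)$ be the direct sum over $k$ of the spaces $\Hom_{\Cc_m}(\Mb,Q\otimes_A\Mb)$. It is a graded $\B$-bimodule with $a\cdot f\cdot b=(\id_Q\otimes b)\circ f\circ a$. A bimodule map $\alpha\co Q\to Q'$ acts by composition with $\alpha\otimes\id$.
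\end{definition}

\begin{proposition}\label{prop:Monoidal}
The functor $\Theta$ is faithful and monoidal. Each $\Theta(Q)$ is finitely generated and projective as a left module.
\end{proposition}

\begin{proof}
Fix $k$. Call an object of $\Cc_m$ \emph{good} if it is a summand of a finite sum of shifts of $\Mb$. For good $Y$, the left module $\Hom(\Mb,Y)$ is finitely generated and projective. By Lemma~\ref{lem:Split}, each $B_i$ preserves good objects, so every $Q$ in $\SBim_n$ does. This proves the second statement.

Theorem~\ref{thm:Model} gives $\Theta(A)=\B$. The map
\[
\Theta(Q)\otimes_{\B}\Hom(\Mb,Y)\to\Hom(\Mb,Q\otimes_AY),\qquad f\otimes g\mapsto(\id_Q\otimes g)\circ f,
\]
is natural in $Q$ and $Y$. It is bijective for $Y=\Mb$, and hence for all good $Y$. Taking $Y=Q'\otimes_A\Mb$ gives a natural bimodule isomorphism $\Theta(Q)\otimes_{\B}\Theta(Q')\cong\Theta(Q\otimes_AQ')$. These isomorphisms are unital, and they are associative because composition is. Finally, for $k=n+1$ we have $m=0$ and $\Mb=A$, so the corresponding summand of $\Theta(Q)$ is $Q$ itself. Thus $\Theta$ is faithful.
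\end{proof}

By Section~\ref{sec:Strict}, $\Theta$ sends bounded complexes of Soergel bimodules to $DA$ bimodules. It respects tensor products, mapping cones, and homotopies.

\section{The global \texorpdfstring{$DA$}{DA} bimodule for a singular crossing}\label{sec:GlobalDA}

\begin{convention}
Fix $i$. In this section, the numerical subscripts $1$ and $2$ on algebra elements stand for $i$ and $i+1$.
\end{convention}

\subsection{Definitions}

In $B_i$, put $t=w+U_1e$ and $z=w+U_2e$. Both $\{e,t\}$ and $\{e,z\}$ are left bases. We have
\begin{equation}\label{eq:RightMult}
\begin{aligned}
eU_1&=w, & wU_1&=(U_1+U_2)w+U_1U_2e,\\
eU_2&=w+(U_1+U_2)e,\qquad & wU_2&=U_1U_2e.
\end{aligned}
\end{equation}
It follows that $z$ commutes with $A$, while $tU_1=U_2t$ and $tU_2=U_1t$. Define bimodule maps $\Delta\co A\to B_i$, $\zeta\co B_i\to B_i$, and $\mu\co B_i\to A$ by
\[
\Delta(1)=z,\qquad \zeta(v)=U_1v+vU_1,\qquad \mu(f\otimes g)=fg.
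\]
Then $\zeta(z)=0$, $\zeta(e)=t$, and $\mu(t)=0$, so $\zeta\Delta=0$ and $\mu\zeta=0$. Underlining the term in homological degree zero, we define complexes
\begin{gather*}
F_i=\Big(\underline{B_i}\xrightarrow{\mu}A\sh{-\tfrac12}\Big),\qquad
F_i^{-1}=\Big(A\sh{\tfrac12}\xrightarrow{\Delta}\underline{B_i}\Big),\\
T_i=\Big(A\sh{\tfrac12}\xrightarrow{\Delta}B_i\xrightarrow{\zeta}\underline{B_i\sh{-1}}\xrightarrow{\mu}A\sh{-\tfrac32}\Big).
\end{gather*}
The first two are Rouquier's complexes \cite{Rouquier}. The map $\zeta$ gives a chain map $\zeta_i\co F_i^{-1}\to F_i\sh{-1}$, and $T_i=\Cone(\zeta_i)$.

\begin{definition}\label{def:XDA}
Let $\X_i^{DA}=\Theta(T_i)$.
\end{definition}

The $DA$ relations hold by Proposition~\ref{prop:Monoidal}. We now list the generators and operations. A subscript $\x$ on a generator denotes its right I-state.

The bimodule $\Theta(A)=\B$ has generators $\Ib_{\x}$, which we call $N_{\x}$ if $i\in\x$ and $S_{\x}$ if $i\notin\x$. By Lemma~\ref{lem:Split}, $\Theta(B_i)$ has the following generators.
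\begin{itemize}
\item If $i\in\x$, there are two generators $e_{\x}$ and $t_{\x}$ with left I-state $\x$. We may use $z_{\x}=t_{\x}+(U_1+U_2)e_{\x}$ in place of $t_{\x}$.
\item If $i\notin\x$ and $i-1\in\x$, the summand $Aw$ gives a generator $W_{\x}$. Its left I-state is $\x$ with $i-1$ replaced by $i$.
\item If $i\notin\x$ and $i+1\in\x$, the summand $Ae$ gives a generator $E_{\x}$. Its left I-state is $\x$ with $i+1$ replaced by $i$.
\end{itemize}
In the remaining cases $h^-$ or $h^+$ has a repeated entry, and we set $W_{\x}=0$ or $E_{\x}=0$. So $\X_i^{DA}$ has at most six generators for each $\x$.

To find the operations, we write a map as a matrix of polynomials using \eqref{eq:RightMult} and translate its entries by Theorem~\ref{thm:Model}. For example, $M_{h^+}\xrightarrow{1}M_{h^-}$ is $R_2R_1$, and $M_{h^-}\xrightarrow{U_1U_2}M_{h^+}$ is $L_1L_2$. Omitting subscripts, the components of $\delta^1_1$ are
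\begin{equation}\label{eq:Delta1}
\begin{aligned}
\Delta&\co\ N\mapsto z,\quad S\mapsto R_1W+L_2E;\\
\zeta&\co\ e\mapsto t,\quad z\mapsto0,\quad W\mapsto U_2W+L_1L_2E,\quad E\mapsto R_2R_1W+U_1E;\\
\mu&\co\ e\mapsto N,\quad t\mapsto0,\quad W\mapsto L_1S,\quad E\mapsto R_2S.
\end{aligned}
\end{equation}
The right action of an arrow from $\x$ to $\y$ on $\Theta(B_i)$ is as follows, where generators have subscript $\x$ on the left of each equation and $\y$ on the right:
\begin{equation}\label{eq:Delta2}
\begin{aligned}
e\cdot L_1&=W, & t\cdot L_1&=U_2W+L_1L_2E,\\
e\cdot R_2&=E, & t\cdot R_2&=R_2R_1W+U_1E,\\
e\cdot U_1&=t+U_1e, & t\cdot U_1&=U_2t,\\
e\cdot U_2&=t+U_2e, & t\cdot U_2&=U_1t,\\
W\cdot R_1&=t+U_1e, & E\cdot R_1&=R_2R_1e,\\
W\cdot L_2&=L_1L_2e, & E\cdot L_2&=t+U_2e,\\
W\cdot U_1&=(U_1+U_2)W+L_1L_2E,\quad & E\cdot U_1&=R_2R_1W,\\
W\cdot U_2&=L_1L_2E, & E\cdot U_2&=(U_1+U_2)E+R_2R_1W.
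\end{aligned}
\end{equation}
An arrow $a$ whose index is not $i$ or $i+1$ multiplies by an element of $A^i$. It therefore acts on each kind of generator $Z$ by $Z_{\x}\cdot a=aZ_{\y}$, where on the right $a$ denotes the label.

\subsection{Conventions for \texorpdfstring{$DD$}{DD} bimodules}

A generator of a $DD$ bimodule has a first and a second I-state. Four \emph{types} of pairs will occur. In types $N$ and $S$ the two I-states are complementary, and $i$ lies in the first or second respectively. In types $W$ and $E$, the region $i$ lies in both I-states, the region $i-1$ or $i+1$ respectively lies in neither, and every other region lies in exactly one.

Our generators come in \emph{families}, each having one member for every idempotent of some type. A term $bZ'$ in a formula for $\delta Z$ means that the differential of the member of $Z$ with idempotent $\iota$ contains $\iota b$ times the sum of the members of $Z'$. In each term below, $\iota b$ either vanishes or has right idempotent of the type of $Z'$. So formulas can be composed by multiplying coefficients.

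The \emph{mirror} of a formula is obtained by the exchanges $1\leftrightarrow2$, $R\leftrightarrow L$, $r\leftrightarrow l$, and $W\leftrightarrow E$. Equations \eqref{eq:Delta1} and \eqref{eq:Delta2} are invariant under this operation. We omit the differentials of families of type $E$, which are the mirrors of those of type $W$. We will use the identities
\[
R_1L_1=U_1\ \text{ in type }S,\qquad L_1R_1=U_1\ \text{ and }\ l_1r_1=u_1\ \text{ in type }W,\qquad L_2L_1=0,
\]
and their mirrors. (In the first identity, both sides vanish if $i-1$ is not in the first I-state.) We also put
\[
\gamma=c_1+c_2,\qquad \omega=c_1c_2,\qquad \kappa=U_1c_1+U_2c_2,\qquad \kappa'=U_2c_1+U_1c_2.
\]
These elements are central, with $\gamma^2=0$, $\kappa+\kappa'=(U_1+U_2)\gamma$, and $\gamma\kappa=\gamma\kappa'$.

\begin{convention}\label{conv:External}
In every $DD$ bimodule below, $\delta Z$ contains the \emph{external term} $\epsilon Z$, where
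\[
\epsilon=\sum_{j\ne i,i+1}(R_jl_j+L_jr_j+U_jc_j).
\]
We omit this term from the notation.
\end{convention}

This convention is compatible with our two kinds of manipulation. Cancelling one family against another by Lemma~\ref{lem:Cancel} creates no new external terms, since $\epsilon Y=0$ once $Y=0$. Our changes of basis are built from $c_1$, $c_2$, the coefficient $R_i$ from type $S$ to type $W$, the coefficient $L_i$ from type $W$ to type $S$, and their mirrors. All of these commute with $\epsilon$. For $R_i$ and $L_i$, only the summand $\epsilon'=R_{i-1}l_{i-1}+L_{i-1}r_{i-1}$ needs checking. It annihilates idempotents of type $W$ on either side, since they do not contain $i-1$. Also $\epsilon'R_i=0$ and $L_i\epsilon'=0$, because $R_{i-1}R_i=L_iL_{i-1}=0$ and there are no paths $L_{i-1}R_i$ or $L_iR_{i-1}$.

In this notation $\Theta(A)\boxtimes\K=\K$ is given by
\begin{equation}\label{eq:IdDD}
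\delta N=(L_1r_1+R_2l_2)S+\kappa N,\qquad \delta S=(R_1l_1+L_2r_2)N+\kappa S.
\end{equation}
On $\Theta(B_i)\boxtimes\K$ we have $\delta Z=\sum_j\big(l_j(Z\cdot R_j)+r_j(Z\cdot L_j)+c_j(Z\cdot U_j)\big)$. Put $\xi=R_1W+L_2E$. Then \eqref{eq:Delta2} gives
\begin{equation}\label{eq:BiDD}
\begin{aligned}
\delta e&=r_1W+l_2E+\kappa e+\gamma t=r_1W+l_2E+\kappa'e+\gamma z,\\
\delta t&=(U_2r_1+R_2R_1l_2)W+(U_1l_2+L_1L_2r_1)E+\kappa't,\\
\delta W&=l_1t+(U_1l_1+L_1L_2r_2)e+\kappa'W+\gamma L_1\xi\\
&=l_1z+(U_2l_1+L_1L_2r_2)e+\kappa'W+\gamma L_1\xi.
\end{aligned}
\end{equation}

\subsection{Nonsingular crossings}

We recall the $DD$ bimodules $\Pc_i$ and $\Nc_i$ of \cite[Section 4]{OSz}. Each has one family of each type. We name the families $t,S^-,W,E$ for $\Pc_i$, and $e,S^+,\hW,\hE$ for $\Nc_i$, with $t$ and $e$ of type $N$. The differential of $\Pc_i$ is
\begin{equation}\label{eq:P}
\begin{aligned}
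\delta t&=(U_2r_1+R_2R_1l_2)W+(U_1l_2+L_1L_2r_1)E+\kappa't,\\
\delta W&=l_1t+L_1S^-+\kappa'W,\\
\delta S^-&=(R_1u_2+L_2r_2r_1)W+(L_2u_1+R_1l_1l_2)E+\kappa'S^-,
\end{aligned}
\end{equation}
and that of its dual $\Nc_i$ is
\begin{equation}\label{eq:N}
\begin{aligned}
\delta e&=r_1\hW+l_2\hE+\kappa'e,\\
\delta\hW&=(U_2l_1+L_1L_2r_2)e+(L_1u_2+R_2l_1l_2)S^++\kappa'\hW,\\
\delta S^+&=R_1\hW+L_2\hE+\kappa'S^+.
\end{aligned}
\end{equation}
By \cite[Lemma 6.2]{OSz}, we have $\Pc^i\boxtimes\K\simeq\Pc_i$ and $\Nc^i\boxtimes\K\simeq\Nc_i$. We normalize the gradings of these bimodules so that generators of types $W$ and $E$ have bidegree $(0,0)$.

\begin{proposition}[cf. \cite{AD2}]\label{prop:Crossings}
We have $\Theta(F_i)\simeq\Pc^i$ and $\Theta(F_i^{-1})\simeq\Nc^i$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:Koszul}, we may tensor with $\K$.

The bimodule $\Theta(F_i)\boxtimes\K$ is given by \eqref{eq:IdDD} and \eqref{eq:BiDD}, with $N$ added to $\delta e$ and $L_1S$ added to $\delta W$. Cancelling $e$ against $N$ sets $e=0$ and $N=r_1W+l_2E+\gamma t$. Put $S^-=S+\gamma\xi$. The first two lines of \eqref{eq:P} follow at once, and they give
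\[
\delta\xi=(R_1l_1+L_2r_2)t+(U_1+U_2)S^-+\kappa'\xi.
\]
Therefore
\begin{align*}
\delta S^-&=(R_1l_1+L_2r_2)(r_1W+l_2E+\gamma t)+\kappa(S^-+\gamma\xi)+(u_1+u_2)\xi+\gamma\,\delta\xi\\
&=(R_1l_1+L_2r_2)(r_1W+l_2E)+(u_1+u_2)\xi+\kappa'S^-,
\end{align*}
which expands to the last line of \eqref{eq:P}.

For $\Theta(F_i^{-1})\boxtimes\K$ we instead add $z$ to $\delta N$ and $\xi$ to $\delta S$. Cancelling $N$ against $z$ sets $N=0$ and $z=(L_1r_1+R_2l_2)S$. Put
\[
S^+=S,\qquad \hW=W+\gamma L_1S,\qquad \hE=E+\gamma R_2S.
\]
The equations $\delta e=r_1W+l_2E+\kappa'e+\gamma z$ and $\delta S=\xi+\kappa S$ become the first and last lines of \eqref{eq:N}. Finally,
\begin{align*}
\delta\hW={}&(L_1u_1+R_2l_1l_2)S+(U_2l_1+L_1L_2r_2)e+\kappa'W+\gamma L_1\xi\\
&+(u_1+u_2)L_1S+\gamma L_1(\xi+\kappa S),
\end{align*}
which is the middle line because $\gamma\kappa=\gamma\kappa'$.
\end{proof}

\subsection{Obtaining the singular \texorpdfstring{$DD$}{DD} bimodule}

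Manion's bimodule $\X_i^{DD}$ has families $S_t^{\pm}$ and $S_b^{\pm}$ of type $S$, families $W_t,W_b$ of type $W$, and families $E_t,E_b$ of type $E$. Its differential is the sum of the local terms in \cite[Definition 4.1]{Manion} and the external terms in \cite[Section 6.3]{Manion}. The latter are exactly those of Convention~\ref{conv:External}.

We have $\delta S_b^+=S_b^-+L_2E_b$, so by Lemma~\ref{lem:Cancel} we may set $S_b^+=0$ and $S_b^-=L_2E_b$. Manion's three lists of local terms then combine to give
\begin{equation}\label{eq:X}
\begin{aligned}
\delta S_t^+&=R_1W_b+L_2E_t,\\
\delta W_b&=U_2W_t+L_1L_2E_b+(R_2l_1l_2+L_1U_2\omega)S_t^+,\\
\delta W_t&=L_1S_t^-+(l_1l_2+L_1L_2\omega)E_t+L_1u_1c_2S_t^+,\\
\delta S_t^-&=(L_2r_2r_1+R_1U_2\omega)W_t+(R_1l_1l_2+L_2U_1\omega)E_b\\
&\qquad+R_1u_1c_2W_b+L_2u_2c_1E_t.
\end{aligned}
\end{equation}
Here the mirror exchanges $W_b\leftrightarrow E_t$ and $W_t\leftrightarrow E_b$. To compare with the lists, note that the terms containing $\omega$ survive only in the local summand over $\B(2,2)$, and those containing $l_1l_2$ or $r_2r_1$ survive only in the summand over $\B(2,1)$. The bidegrees of $S_t^+$, $W_b$, $W_t$, and $S_t^-$ are $(-2,\frac12)$, $(-1,0)$, $(0,-1)$, and $(1,-\frac32)$, and the mirror preserves them \cite[Section 4.4]{Manion}.

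\begin{proposition}\label{prop:SingularDD}
We have $\X_i^{DA}\boxtimes\K\simeq\X_i^{DD}$.
\end{proposition}

\begin{proof}
The left side is the cone of the map $\Theta(F_i^{-1})\boxtimes\K\to\Theta(F_i)\sh{-1}\boxtimes\K$ given by $\zeta$ in \eqref{eq:Delta1}. This map kills $N$, $S$, and $z$. It therefore descends to the quotients used in the proof of Proposition~\ref{prop:Crossings}. The induced map $\Nc_i\to\Pc_i\sh{-1}$ is
\[
e\mapsto t,\qquad S^+\mapsto0,\qquad \hW\mapsto U_2W+L_1L_2E,\qquad \hE\mapsto R_2R_1W+U_1E.
\]
In its cone, cancel $e$ against $t$. This sets $e=0$ and $t=r_1\hW+l_2\hE$, leaving
\begin{align*}
\delta S^+&=R_1\hW+L_2\hE+\kappa'S^+,\\
\delta\hW&=U_2W+L_1L_2E+(L_1u_2+R_2l_1l_2)S^++\kappa'\hW,\\
\delta W&=L_1S^-+u_1\hW+l_1l_2\hE+\kappa'W,\\
\delta S^-&=(R_1u_2+L_2r_2r_1)W+(L_2u_1+R_1l_1l_2)E+\kappa'S^-.
\end{align*}
By the shifts in $T_i$, these four families have the four bidegrees listed above, in order. Make the homogeneous, triangular, mirror-invariant change of basis
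\begin{align*}
S_t^+&=S^+, & S_t^-&=S^-+R_1c_2W+L_2c_1E,\\
W_b&=\hW+L_1c_2S^+, & E_t&=\hE+R_2c_1S^+,\\
W_t&=W+c_1W_b, & E_b&=E+c_2E_t.
\end{align*}
We check the four lines of \eqref{eq:X}. The first holds because $\kappa'=R_1L_1c_2+L_2R_2c_1$ in type $S$. For the others, note that
\begin{equation}\label{eq:Subst}
W+c_1\hW=W_t+L_1\omega S^+,\qquad E+c_2\hE=E_b+R_2\omega S^+.
\end{equation}
For the second line,
\begin{align*}
\delta W_b&=\delta\hW+L_1u_2S^++L_1c_2\,\delta S^+\\
&=U_2(W+c_1\hW)+L_1L_2(E+c_2\hE)+(R_2l_1l_2+L_1U_2\omega)S^+.
\end{align*}
When we substitute \eqref{eq:Subst}, the two extra terms cancel since $L_1L_2R_2=L_1U_2$ in type $W$. For the third line,
\begin{align*}
\delta W_t&=\delta W+u_1W_b+c_1\,\delta W_b\\
&=(L_1S^-+U_1c_2W+L_1L_2c_1E)+l_1l_2(\hE+R_2c_1S^+)+L_1L_2\omega\hE+L_1u_1c_2S^+.
\end{align*}
The first bracket is $L_1S_t^-$, the second is $E_t$, and $\omega\hE=\omega E_t$. For the last line,
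\begin{align*}
\delta S_t^-&=\delta S^-+R_1u_2W+L_2u_1E+R_1c_2\,\delta W+L_2c_1\,\delta E\\
&=L_2r_2r_1(W+c_1\hW)+R_1U_2\omega W+R_1u_1c_2\hW+(\text{mirror terms}).
\end{align*}
This agrees with \eqref{eq:X} by \eqref{eq:Subst} and the identities $L_2L_1=0$, $\omega W=\omega W_t$, and $c_2\hW=c_2W_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DA}]
The first statement follows from Definition~\ref{def:XDA}, the list of generators after it, and Proposition~\ref{prop:SingularDD}. For $n=2$ we have $\X^{DA}\boxtimes\K\cong\X_1^{DD}$ by \cite[Section 5.4]{Manion}, so Lemma~\ref{lem:Koszul}(1) gives $\X_1^{DA}\simeq\X^{DA}$.

For the last statement, apply Lemma~\ref{lem:Koszul}(2) to $\X_i^{DD}$. The resulting bimodule $X$ is homotopy equivalent to $\X_i^{DA}$ by Lemma~\ref{lem:Koszul}(1). Its generators lie in homological degrees $-2$ through $1$, and $\delta^1_j$ changes this degree by $2-j$. Thus $\delta^1_j=0$ for $j>5$.
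\end{proof}

\begin{remark}\label{rem:AD}
Both \cite{Manion} and \cite{AD2} ask how Manion's bimodule is related to Alishahi--Dowlin's. The bimodule $\Theta(B_i)$ has the same kinds of generators as theirs and fits into the same mapping cones, although we have not matched the two definitions. It is not homotopy equivalent to $\X_i^{DA}$: for $i\in\x$, the complex $\X_i^{DA}\Ib_{\x}$ is acyclic by \eqref{eq:Delta1}, while $\Theta(B_i)\Ib_{\x}$ is nonzero with zero differential. Instead, $\X_i^{DA}$ is built from two copies of $\Theta(B_i)$ and two copies of the identity.
\end{remark}

\section{Checking the singular braid relations}\label{sec:Relations}

By Baez \cite{Baez} and Birman \cite{Birman}, the singular braid monoid is presented by the braid group relations among the $\sigma_i^{\pm1}$, together with
\begin{align}
\sigma_j\tau_i&=\tau_i\sigma_j && (|i-j|\ne1),\label{eq:SB1}\\
\sigma_i\sigma_j\tau_i&=\tau_j\sigma_i\sigma_j && (|i-j|=1),\label{eq:SB2}\\
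\tau_i\tau_j&=\tau_j\tau_i && (|i-j|>1).\label{eq:SB3}
\end{align}
We verify these relations in the homotopy category $K^b(\SBim_n)$, writing tensor products by juxtaposition. For nonsingular crossings we use the following result. Elias--Krasner prove it over $\Z$ (see \cite[Section 5.2]{EK}), so it holds over $\F$.

\begin{theorem}[Rouquier \cite{Rouquier}, Elias--Krasner \cite{EK}]\label{thm:EK}
The complexes $F_i$ and $F_i^{-1}$ are mutually inverse and satisfy the braid relations in $K^b(\SBim_n)$. Their tensor products extend to a functor on the category of $n$-strand braid cobordisms, which assigns a homotopy class of homogeneous chain maps to each cobordism.
\end{theorem}

\begin{lemma}\label{lem:Unique}
The map $\zeta_i$ is the unique nonzero morphism $F_i^{-1}\to F_i\sh{-1}$ of bidegree $(0,0)$ in $K^b(\SBim_n)$.
\end{lemma}

\begin{proof}
The source lies in homological degrees $-1$ and $0$, and the target lies in degrees $0$ and $1$. So there are no nonzero homotopies, and a chain map is a single bimodule map $f\co B_i\to B_i\sh{-1}$. This map is determined by $f(e)$, which must lie in $\ker\mu=At$. The element $t\in B_i\sh{-1}$ has the same degree as $e\in B_i$, so $f(e)$ is $0$ or $t$.
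\end{proof}

\begin{proposition}\label{prop:Relations}
The complexes $F_i^{\pm1}$ and $T_i$ satisfy the relations of the singular braid monoid in $K^b(\SBim_n)$.
\end{proposition}

\begin{proof}
Suppose that $G$ is an invertible complex with $GF_i\simeq F_{i'}G$. Conjugation by $G$ is an autoequivalence that preserves cones and shifts, and it takes $F_i^{\pm1}$ to a complex equivalent to $F_{i'}^{\pm1}$. It takes $\zeta_i$ to a nonzero morphism, which corresponds to $\zeta_{i'}$ by Lemma~\ref{lem:Unique}. Taking cones gives $GT_i\simeq T_{i'}G$.

By Theorem~\ref{thm:EK}, this applies with $G=F_j$ and $i'=i$ when $|i-j|\ne1$, giving \eqref{eq:SB1}. It applies with $G=F_iF_j$ and $i'=j$ when $|i-j|=1$, giving \eqref{eq:SB2}. If $|i-j|>1$, then $T_i$ and $T_j$ involve disjoint pairs of variables. Both $T_iT_j$ and $T_jT_i$ are then the tensor product over $\F$ of the two complexes in these pairs of variables with the polynomial ring in the remaining variables. This gives \eqref{eq:SB3}.
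\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Invariance}]
Applying $\Theta$ to $T_i=\Cone(\zeta_i)$ and using Proposition~\ref{prop:Crossings}, we get
\[
\X_i^{DA}\simeq\Cone\big(\Nc^i\to\Pc^i\sh{-1}\big).
\]
By Propositions~\ref{prop:Monoidal} and~\ref{prop:Crossings}, the bimodule of a word is homotopy equivalent to the image under $\Theta$ of the corresponding product of the $F_i^{\pm1}$ and $T_i$. By Proposition~\ref{prop:Relations}, the homotopy type of that product depends only on the singular braid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Soergel}]
The statements about $\Theta$ are Propositions~\ref{prop:Monoidal} and~\ref{prop:Crossings} and Definition~\ref{def:XDA}. For cobordisms, compose the functor of Theorem~\ref{thm:EK} with $\Theta$, and transport the result along the equivalences of Proposition~\ref{prop:Crossings}.
\end{proof}

\section{Colored strands and trivalent vertices}\label{sec:Colored}

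Now let $\Bbbk$ be any field and let $A=\Bbbk[U_1,\ldots,U_n]$. A composition $\lambda=(\lambda_1,\ldots,\lambda_s)$ of $n$ into positive parts divides the variables into consecutive blocks. Let $A^{\lambda}$ be the ring of polynomials symmetric in each block, and let $V_j\in A^\lambda$ be the product of the variables in block $j$.

If every entry of $h$ is a partial sum of $\lambda$ (allowing $0$ and $n$), then each $p_{h_a}$ lies in $A^\lambda$. The definitions of Section~\ref{sec:Filtered} therefore give a category $\Cc_m^\lambda$ of filtered $A^\lambda$-modules, objects $M_h^\lambda$, and their sum $\Mb^\lambda$ over strictly increasing $h$. Define
\[
\B_{\Bbbk}(\lambda)=\bigoplus_m\End_{\Cc_m^\lambda}(\Mb^\lambda).
\]
The $V_j$ belong to a set of polynomial generators of $A^\lambda$, so \eqref{eq:Hom} holds with blocks in place of strands. In particular $\B_{\F}(\lambda)\cong\B(s)\otimes_{\F[V_1,\ldots,V_s]}A^\lambda$, where $V_j$ acts on $\B(s)$ as $U_j$ and the arrows $R_j,L_j$ now have degree $\lambda_j/2$.

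Suppose that $\nu$ is obtained from $\lambda$ by merging two adjacent parts. The two trivalent vertices correspond to $A^\lambda$, viewed as a bimodule over $(A^\lambda,A^\nu)$ or over $(A^\nu,A^\lambda)$. It is free of finite rank on each side. \emph{Singular Soergel bimodules} are the summands of finite sums of shifts of tensor products of these bimodules.

\begin{theorem}\label{thm:Colored}
The assignments $\lambda\mapsto\B_{\Bbbk}(\lambda)$ and
\[
{}_{A^\lambda}Q_{A^{\lambda'}}\longmapsto\bigoplus_m\Hom_{\Cc_m^\lambda}\big(\Mb^\lambda,Q\otimes_{A^{\lambda'}}\Mb^{\lambda'}\big)
\]
define a $2$-functor from singular Soergel bimodules to graded algebras, bimodules, and bimodule maps. The resulting bimodules are finitely generated and projective as left modules.
\end{theorem}

\begin{proof}
The proof of Proposition~\ref{prop:Monoidal} applies once we show that both trivalent vertices preserve good objects. For induction this is clear, since $A^\lambda\otimes_{A^\nu}M_h^\nu=M_h^\lambda$.

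For restriction, let the merged blocks be $(j-b,j]$ and $(j,j+c]$, with products of variables $V$ and $V'$. Let $h$ be strictly increasing. If $j$ is not an entry of $h$, then every $p_{h_a}$ lies in $A^\nu$. Any homogeneous basis of $A^\lambda$ over $A^\nu$ then splits $M_h^\lambda$ into shifts of $M_h^\nu$.

Suppose that $h_a=j$. Setting $U_j=0$ identifies $A^\lambda/(V)$ and $A^\nu/(VV')$ with the rings of invariants in which the parts $(b,c)$ and $(b+c)$ are replaced by $(b-1,c)$ and $(b+c-1)$. So the first quotient is free over the second. Lift a homogeneous basis to $A^\lambda$. The lifts are linearly independent modulo the positive-degree ideal of $A^\nu$, so they extend to a homogeneous $A^\nu$-basis of $A^\lambda$. After subtracting combinations of the lifts, we may assume that the added basis elements lie in $VA^\lambda$. Let $P^+$ be the span of the lifts and $P^-$ the span of the added elements. Then
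\[
A^\lambda=P^-\oplus P^+,\qquad VA^\lambda=P^-\oplus VV'P^+.
\]
Step $a$ of the filtration is thus $p_{j-b}P^-\oplus p_{j+c}P^+$. Each other step $a'$ is $p_{h_{a'}}(P^-\oplus P^+)$. Hence $M_h^\lambda$ restricts to a sum of shifts of the two modules $M^\nu_{h^{\pm}}$ obtained by replacing $h_a$ with $j-b$ or $j+c$. Both sequences are weakly increasing, so these modules are good or zero.
\end{proof}

For $\Bbbk=\F$ and $\lambda=(1,\ldots,1)$ we recover $\Theta$. In particular, $\Theta(B_i)$ factors into bimodules for two trivalent vertices, for every $n$ and $i$.

\begin{corollary}
Fix $n$ and $d$, and let $\lambda$ range over the compositions of $n$ into $d$ nonnegative parts. Categorified quantum $\gl(d)$ acts by bimodules over the algebras $\B_{\mathbb{Q}}(\lambda)$, where zero parts are omitted.
\end{corollary}

\begin{proof}
Mackaay--Sto{\v s}i{\'c}--Vaz \cite{MSV} construct a $2$-functor from the Schur quotient $\mathcal{S}(d,n)$ of categorified quantum $\gl(d)$ to singular Soergel bimodules over $\mathbb{Q}$, sending the weight $\lambda$ to $A^\lambda$. Compose it with the $2$-functor of Theorem~\ref{thm:Colored}.
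\end{proof}

\end{document}
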